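\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\Eff}{E_{\uparrow\uparrow}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Fermionization of Two Distinguishable Fermions\\ at Finite Coupling in an Anharmonic Trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two distinguishable fermions with contact interaction $g$ in a 1D optical dipole trap, where the center-of-mass motion does not separate. For every $g\neq0$ we map this system exactly onto two identical fermions with a bounded interaction of order $1/g$, supplemented for attraction by one molecular channel. In the tilted trap this gives a convergent series for the energy and the tunneling time on both sides of the point of fermionization, with no harmonic or WKB approximation. In the untilted trap we prove that the super-Tonks state decays into a fast molecule at a rate asymptotically proportional to $g^{-4}e^{-2z_R|g|}$, where $z_R$ is the Rayleigh range, and we determine the prefactor. It follows that the usual expansion in $1/g$ diverges factorially and that its Borel sum is the exact energy for strong repulsion.
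\end{abstract}

\maketitle

In one dimension a strong contact interaction can take the place of the Pauli principle. When the coupling $g$ diverges, the energy and the probability density of interacting particles become those of free identical fermions \cite{Girardeau}. Z\"urn \emph{et al.} \cite{Zurn} observed this fermionization with two $^6$Li atoms in different spin states, which they let tunnel out of a tilted optical trap. At finite $g$ they converted tunneling times into energies with the WKB method and compared these with the solution for a harmonic trap \cite{Busch}. They noted that both steps become unreliable for attraction, and called for a theory of the actual potential.

The tunneling has since been treated with a quasiparticle approximation \cite{Rontani} and computed numerically \cite{Lundmark,Gharashi}. For closed traps of any shape the energy is known to first order in $1/g$ \cite{Volosniev,Deuretzbacher}, and a second-order expansion has been proved for the related Robin problem on bounded domains \cite{Belgacem}. A duality with identical fermions exists at all $g$, but its interaction is singular \cite{Cheon}. It can be regularized for repulsion, with the regulator removed order by order \cite{Granet}. Anharmonicity is also known to couple the pair to trapped molecules at discrete values of $g$ \cite{Sala}. To our knowledge there has been no convergent expression for the two-atom lifetime near fermionization, no formula for the decay into untrapped molecules, and no determination of the large orders in $1/g$. Here we obtain all three. The proofs are given in the Supplemental Material.

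We set $\hbar$ and the atomic mass to one. Both atoms move in the potential of Ref.~\cite{Zurn}, which up to a constant is
\begin{equation}
V(z)=U(z)-Fz,\qquad U(z)=-\frac{V_0}{1+z^2/z_R^2},
\end{equation}
and they interact through $g\,\delta(z_1-z_2)$. We write $z_{1,2}=X\pm r$ and $a=-1/g$. The spatial wave function of the spin singlet is even in $r$, so it is enough to consider the half plane $r>0$. There the Hamiltonian is
\begin{gather}
H_a=-\tfrac14(\partial_X^2+\partial_r^2)+W,\qquad W=V(z_1)+V(z_2),\nonumber\\
\psi+a\,\partial_r\psi=0\quad\text{at } r=0. \label{H}
\end{gather}
The operator $H_0$ describes two identical fermions. Repulsion corresponds to $a<0$ and the super-Tonks side to $a>0$.

The function $\phi=(1+a\partial_r)\psi$ vanishes at $r=0$, as a fermionic wave function must. This substitution is due to Gaudin \cite{Gaudin}. It solves the problem in free space \cite{Buljan} and for a constant force \cite{Jukic}, but in a trap it does not commute with the Hamiltonian. The commutator is $aW_r$, where
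\[
W_r=\partial_rW=U'(z_1)-U'(z_2)
\]
is bounded and does not contain the tilt. We keep this term and invert the substitution exactly. With $\phi$ continued to an odd function of $r$, let
\[
(R\phi)(X,r)=\int_0^\infty e^{-t}\,\phi(X,r-at)\,dt .
\]
For repulsion $\psi=R\phi$. For attraction $\psi=R\phi+m(r)f(X)$, where $m=\sqrt{2/a}\,e^{-r/a}$ is the molecular state and $f$ its center-of-mass wave function. The Schr\"odinger equation becomes
\begin{equation}
\begin{split}
(H_0-E)\phi+aW_r\,(R\phi+mf)&=0,\\
(h_m-E)f+a\int_0^\infty W_r\,m\,D\phi\,dr&=0,
\end{split}\label{map}
\end{equation}
with $D=(1-a^2\partial_r^2)^{-1}$ and
\[
h_m=-\tfrac14\partial_X^2-\frac1{4a^2}+\int_0^\infty m^2W\,dr .
\]
For repulsion $f$ and the second line are absent. We abbreviate Eq.~(\ref{map}) as $(\M_0+K-E)v=0$, where $v=(\phi,f)$ and $\M_0=H_0\oplus h_m$. For every $a$ the interaction obeys $\|K\|\le 2L|a|$ with $L=\sup|W_r|$. Thus the pair is equivalent to identical fermions with a bounded interaction, which is weak when $|g|$ is large.

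To describe tunneling ($F>0$) we use the standard complex shift $z\to z+i\eta$ with $0<\eta<z_R$ \cite{Herbst}. Resonances are eigenvalues $E$ of the shifted Hamiltonian, and their lifetime is given by $1/\tau=-2\,\im E$. Let $u_0$, $u_1$ be two one-atom resonances, normalized by $\int u_j^2dz=1$, with energies $\varepsilon_0$, $\varepsilon_1$ above the line $\im\varepsilon=-F\eta$. Two identical fermions in these states have the energy $\Eff=\varepsilon_0+\varepsilon_1$ and the wave function
\[
\Phi=\sqrt2\,[u_1(z_1)u_0(z_2)-u_0(z_1)u_1(z_2)].
\]
It satisfies $(\Phi,\Phi)=1$, where $(\phi,\chi)=\int_{r>0}\phi\chi\,dX\,dr$ contains no complex conjugation. We assume that $\Eff$ is an isolated simple eigenvalue of the shifted $H_0$. This concerns only the noninteracting system. It holds, for example, if $u_0$ and $u_1$ are nondegenerate and outlive all other one-atom resonances.

Our first result is the following. Choose $\rho$ such that the disc $|E-\Eff|\le\rho$ contains no other spectrum of $H_0$ and lies above $\im E=-2F\eta$. There are constants $M$ and $a_0\le1/(2LM)$ such that for $0<|a|<a_0$ the pair has exactly one resonance in this disc. Its complex energy is
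\begin{gather}
\En(a)=\Eff+\sum_{n\ge1}E^{(n)},\qquad |E^{(n)}|\le\rho\,(2LM|a|)^n,\nonumber\\
E^{(n)}=\frac{(-1)^n}{2\pi i\,n}\,\mathrm{Tr}\oint\big[K(\M_0-E)^{-1}\big]^n dE, \label{series}
\end{gather}
where the integral runs around the disc, and its wave function is $\Phi+O(a)$. For repulsion one can take $a_0=1/(2LM)$, with $M$ the largest norm of $(H_0-E)^{-1}$ on the circle. The $E^{(n)}$ are the ordinary Rayleigh-Schr\"odinger terms for $K$, and none of them needs regularization. In particular $\En=\Eff+c_1a+c_2a^2+O(a^3)$ for both signs of $a$, with
\begin{equation}
\begin{split}
c_1&=2\int w^2\,dz,\qquad w=u_0u_1'-u_1u_0',\\
c_2&=\tfrac12(\Phi,\partial_r^2W\,\Phi)-(\Phi,W_rSW_r\Phi).
\end{split}\label{c12}
\end{equation}
Here $S$ is the reduced resolvent of $H_0$ at $\Eff$. The coefficient $c_1$ extends the slope of Refs.~\cite{Volosniev,Deuretzbacher} to decaying states. At the point where the two tunneling times of Ref.~\cite{Zurn} coincide, the exact slope of the rate is therefore
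\[
\frac{d(1/\tau)}{d(-1/g)}=-4\,\im\!\int w^2\,dz .
\]

We now switch off the tilt and take for $u_0$, $u_1$ the two lowest bound states, assuming that $U$ has at least two. Neither atom can then leave alone, and there is no third atom to cause the usual recombination. Nevertheless the super-Tonks state is not stable. The atoms can bind and leave together with momentum close to $|g|$, which is supplied by the trap. Our second result is that for small $a>0$ this state is a resonance $\En(a)\to\Eff$, whose decay rate $\Gamma=-2\,\im\En$ obeys
\begin{equation}
\Gamma=64\pi^2\,(V_0z_Rw_*)^2\;\frac{e^{-2z_R|g|}}{g^4}\,[1+o(1)]\label{rate}
\end{equation}
as $g\to-\infty$. The constant $w_*=\lim_{y\uparrow z_R}w(iy)$ is the Wronskian of the two orbitals at the complex pole of the trap. We prove that it is finite and never zero. The control of an exponentially small amplitude by a complex singularity is familiar from reflection above a barrier \cite{Landau}.

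This decay also determines the nature of the point of fermionization. Our third result is that for $F=0$ the energy has an asymptotic expansion $\Eff+\sum_{n\ge1}c_na^n$ with
\begin{equation}
c_n=32\pi\,(V_0z_Rw_*)^2\,\frac{(n-5)!}{(2z_R)^{n-4}}\,[1+o(1)]\label{large}
\end{equation}
as $n\to\infty$. The expansion in $1/g$ thus diverges at every finite coupling, whereas for a harmonic trap it converges near $1/g=0$ \cite{Busch}. It still determines the energy. The function $B(s)=\sum_{n\ge1}(-1)^nc_ns^{n-1}/(n-1)!$ extends analytically to $\re s>-2z_R$, and for all sufficiently large $g>0$
\begin{equation}
\En=\Eff+\int_0^\infty e^{-gs}B(s)\,ds.\label{borel}
\end{equation}
There is no conflict with the convergence of Eq.~(\ref{series}), because $R$ is itself not analytic at $a=0$.

In summary, we have extended the fermionization of two distinguishable fermions to an exact mapping at finite coupling in an anharmonic trap. It gives the energy and the tunneling time with controlled errors on both sides of $1/g=0$, the lifetime of the super-Tonks state, and the large orders of the strong-coupling expansion. These results concern the 1D contact model with the same potential for both spin states. The mapping holds for all $g\neq0$, but Eqs.~(\ref{series})--(\ref{borel}) require large $|g|$, and we do not claim that they cover the whole range measured in Ref.~\cite{Zurn}. Outside this regime Eq.~(\ref{map}) could be solved in a basis of Slater determinants. A measurement of pair loss from an untilted trap could test Eq.~(\ref{rate}).

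\section*{SUPPLEMENTAL MATERIAL}

We write $\Hs^k$ for Sobolev spaces and $\Hs^1_0$ for the functions in $\Hs^1$ that vanish at $r=0$. Norms without a label are $L^2$ norms or the corresponding operator norms. Constants $C$ do not depend on $a$.

\subsection*{Mapping onto identical fermions}

We allow complex $a$ with $\re a\neq0$ and put $A=1+a\partial_r$. The operators $R$ and $D$ act on the odd continuation of $\phi$ as the Fourier multipliers $(1+iaq)^{-1}$ and $(1+a^2q^2)^{-1}$, where $q$ is conjugate to $r$. Hence $AR=1$ and $R=(1-a\partial_r)D$, and $D\phi$ vanishes at $r=0$. Both operators are bounded in terms of $|a|/|\re a|$. For real $a$ we have $\|D\|\le1$ and
\[
\|R\phi\|^2=\|D\phi\|^2+a^2\|\partial_rD\phi\|^2=\langle D\phi,\phi\rangle\le\|\phi\|^2 .
\]

The kernel of $A$ in $L^2(0,\infty)$ is trivial for $\re a<0$. For $\re a>0$ it is spanned by $m$, and an integration by parts gives
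\begin{equation}
\int_0^\infty \chi\, m\,R\phi\,dr=a\int_0^\infty(\partial_r\chi)\,m\,D\phi\,dr\label{parts}
\end{equation}
for bounded $\chi$ with bounded derivative. In particular $\int mR\phi\,dr=0$. The map $J(\phi,f)=R\phi+mf$ is therefore bounded and injective. Every $\psi$ with $\psi,\partial_r\psi\in L^2$ lies in its range, with $\phi=A\psi$ and $f=\int m\psi\,dr$.

If $\phi$ is in $\Hs^2$ and vanishes at $r=0$, then $R\phi$ obeys the boundary condition (\ref{H}) and $\partial_r^2R\phi=R\partial_r^2\phi$. The function $m$ obeys it as well, with $m''=m/a^2$. Operators acting only on $X$, including the tilt, commute with $J$. The remaining potential is bounded, and we decompose $WJv$ using $AWJv=W\phi+aW_rJv$ and Eq.~(\ref{parts}) with $\chi=W$. This gives
\begin{equation}
H_aJ=J\M,\qquad \M=\M_0+K,\label{inter}
\end{equation}
on the domain of $\M$, with $\M$ as in Eq.~(\ref{map}). For real $a$ each of the three blocks of $K$ has norm at most $L|a|$, so $\|K\|\le2L|a|$. The same calculation applies on the complex contours used below.

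By Eq.~(\ref{inter}), $J$ sends eigenvectors of $\M$ to eigenvectors of $H_a$. Conversely, $H_a$ equals its transpose, so $\M^TJ^T=J^TH_a$ on the domain of $H_a$. Since $J$ has dense range, $J^T$ is injective. Hence $H_a$ has no eigenvalues outside the spectrum of $\M$, and a simple isolated eigenvalue of $\M$ is a simple eigenvalue of $H_a$.

\subsection*{Series for the tilted trap}

We first show that for small $a>0$ the molecule has no spectrum in the disc. On the shifted contour $h_m-E=T-\zeta+U_m$, where $T=-\frac14\partial_X^2-2FX$, $\zeta=E+1/(4a^2)+2iF\eta$ and
\[
U_m=\int_0^\infty m^2\,[U(z_1)+U(z_2)]\,dr,\qquad |U_m|\le\frac{C}{1+X^2}.
\]
On the disc $\im\zeta$ is bounded below by a positive constant. The continuum eigenfunctions of $T$ are Airy functions, so the squared Hilbert-Schmidt norm of $U_m(T-\zeta)^{-1}$ is at most
\[
C\int\!\frac{dX}{(1+X^2)^2}\int\! dk\,\frac{\mathrm{Ai}^2\!\big[-(8F)^{1/3}\big(X+\frac{k+\re\zeta}{2F}\big)\big]}{k^2+(\im\zeta)^2}.
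\]
The function Ai is bounded and tends to zero at $\pm\infty$. By dominated convergence this expression vanishes as $|\re\zeta|\to\infty$, uniformly on the disc. Thus $\|(h_m-E)^{-1}\|\le2/\im\zeta$ for small $a$.

For both signs of $a$ it follows that $\Eff$ is the only spectral point of $\M_0$ in the disc, and that $\|(\M_0-E)^{-1}\|\le M$ on the circle with $M$ independent of $a$. We fix $a$ and consider $\M_0+tK$ for complex $|t|<1/(2LM|a|)$. The circle stays in the resolvent set by the Neumann series. It therefore encloses one simple eigenvalue, which is analytic in $t$ and has the Taylor coefficients $E^{(n)}$ \cite{Kato}. This eigenvalue differs from $\Eff$ by less than $\rho$, so Cauchy's estimate gives the bound in Eq.~(\ref{series}). We set $t=1$. The eigenvector is $(\Phi,0)+O(a)$, and the previous subsection transfers these statements to $H_a$.

The $u_j$ depend analytically on the shift, so all their derivatives are square integrable. Hence $R\Phi=\Phi-a\partial_r\Phi+O(a^2)$ in $L^2$, and
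\[
E^{(1)}=a(\Phi,W_r\Phi)+\tfrac12a^2(\Phi,\partial_r^2W\,\Phi)+O(a^3).
\]
In $E^{(2)}$ the molecule contributes $O(a^4)$, because $|W_r|\le Cr$. The transpose of $R$ is $D(1+a\partial_r)$, which changes $W_r\Phi\in\Hs^1_0$ by $O(a)$. Therefore $E^{(2)}=-a^2(\Phi,W_rSW_r\Phi)+O(a^3)$. Finally we pair $(H_0-\Eff)\Phi=0$ with $\partial_r\Phi$ and integrate by parts:
\[
(\Phi,W_r\Phi)=\tfrac14\int(\partial_r\Phi)^2_{r=0}\,dX .
\]
Since $\partial_r\Phi=2\sqrt2\,w$ at $r=0$, this proves Eq.~(\ref{c12}).

It remains to verify the sufficient condition for our assumption on $\Eff$. Suppose that for some $\beta<F\eta$ the shifted one-atom Hamiltonian $h$ has only the simple eigenvalues $\varepsilon_0,\varepsilon_1$ in $\im\varepsilon\ge-\beta$, with $\im\varepsilon_0\ge\im\varepsilon_1>-\beta$. The Airy estimate, applied to $h$, shows that its resolvent on the complementary spectral subspace is bounded in this half plane. In a Hilbert space such a bound implies $\|e^{-iht}\|\le Ce^{-\beta t}$ on that subspace \cite{Pruss}. On antisymmetric functions complementary to $\Phi$ we then have $\|e^{-iH_0t}\|\le Ce^{(\im\varepsilon_0-\beta)t}$. The rest of the spectrum therefore lies in $\im E\le\im\varepsilon_0-\beta<\im\Eff$.

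\subsection*{Outgoing solution in the untilted trap}

From here on $F=0$. Then $\Eff$ is the isolated ground state energy of $H_0$, and $E$ ranges over a small fixed disc around it. For small $a>0$ let
\[
P=a^{-1}\sqrt{1+4a^2E},\qquad \nu=aW_rm .
\]
Let $G$ be the operator with the outgoing kernel $(2i/P)e^{iP|X-X'|}$, and let $S(E)$ be the resolvent of $H_0$ with the pole at $\Eff$ removed. We look for $\phi\in\Hs_0^1$ and $f\in L^\infty$ with
\begin{equation}
\begin{split}
\phi&=\Phi-S(E)\,[aW_rR\phi+\nu f],\qquad f=-Gj,\\
j&=U_mf+s,\qquad s=\int_0^\infty\nu\,D\phi\,dr .
\end{split}\label{sys}
\end{equation}
A solution satisfies Eq.~(\ref{map}) with $\lambda\Phi$ on the right side of the first line, where
\[
\lambda(E)=\Eff-E+(\Phi,\,aW_rR\phi+\nu f).
\]
We solve this system for $\im E\ge0$ on the contours $X\to X-i\eta$ with $0\le\eta\le z_R-a$, which come within a distance $a$ of the pole. On them the potential $U^\eta(x)=U(x-i\eta)$ obeys
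\begin{equation}
|\partial_x^kU^\eta(x)|\le\frac{C}{(|x|+a)^{k+1}(1+|x|)},\quad k=0,1,2.\label{Ubound}
\end{equation}

We first need a bound on $S(E)$ that is uniform in $\eta$. The Fourier transform $\int e^{-ikx}U^\eta dx=-\pi V_0z_Re^{-z_R|k|+\eta k}$ shows that $U^\eta$ is continuous in $\Hs^{-1}(\mathbb R)$ on the closed interval $0\le\eta\le z_R$. For any $u\in\Hs^{-1}(\mathbb R)$,
\begin{equation}
\Big|\int u(z_1)\,\phi\chi\,dz_1dz_2\Big|\le C\|u\|_{\Hs^{-1}}\|\phi\|_{\Hs^1}\|\chi\|_{\Hs^1}.\label{form}
\end{equation}
This follows by estimating $\int\phi\chi\,dz_2$ in $\Hs^1(\mathbb R)$ with the trace bound $\sup_{z_1}\|\chi(z_1,\cdot)\|\le C\|\chi\|_{\Hs^1}$. We can approximate $U^\eta$ in $\Hs^{-1}$ by smooth functions of compact support. Hence it has relative form bound zero, and it is form compact for one atom.

The one-atom Hamiltonians $h^\eta$ are thus sectorial, have essential spectrum $[0,\infty)$, and are norm-resolvent continuous on $[0,z_R]$. For $\eta<z_R$ their discrete eigenvalues do not depend on $\eta$, since they are analytic in the shift and unchanged by real shifts. Discrete eigenvalues are stable under norm-resolvent limits, so the same holds at $\eta=z_R$. For sectorial $h$ the spectrum of $h\otimes1+1\otimes h$ consists of the sums of two spectral points of $h$ (Ichinose's lemma \cite{RS}). Therefore $\Eff$ remains isolated on $[0,z_R]$, and it remains simple by continuity of the spectral projection. By compactness of this interval, $S(E):\Hs^{-1}\to\Hs_0^1$ is bounded uniformly in $\eta$. So are $u_0$, $u_1$ and $\Phi$ in $\Hs^1$.

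The other terms of Eq.~(\ref{sys}) are small. Equation (\ref{Ubound}) gives $\|\partial_xU^\eta\|_{\Hs^{-1}}\le\|U^\eta\|\le Ca^{-1/2}$ and $\|r\nu\|\le Ca^{1/2}$. With Eq.~(\ref{form}) and Hardy's inequality $\|\chi/r\|\le2\|\partial_r\chi\|$ on $\Hs^1_0$ we find
\begin{align*}
\|aW_rR\phi\|_{\Hs^{-1}}+\|s\|_{L^1}&\le Ca^{1/2}\|\phi\|_{\Hs^1},\\
\|\nu f\|_{\Hs^{-1}}&\le Ca^{1/2}\|f\|_{L^\infty}.
\end{align*}
Moreover $\|U_m\|_{L^1}\le C\ln(1/a)$ and $\|Gj\|_{L^\infty}\le Ca\|j\|_{L^1}$. For small $a$ the system is therefore a contraction. Its unique solution satisfies
\begin{equation}
\begin{gathered}
\|\phi-\Phi\|_{\Hs^1}\le Ca^{1/2},\qquad\|f\|_{L^\infty}\le Ca^{3/2},\\
\lambda(E)=\Eff-E+O(a^{1/2}).
\end{gathered}\label{apriori}
\end{equation}

The solution is analytic in the complex shift, and a real shift only translates it. For real $E$ the amplitude $\hat\jmath(P)=\int e^{-iPX}j\,dX$ on the real axis can thus be computed from the solution $j^\eta$ on any of these contours:
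\begin{equation}
\hat\jmath(P)=e^{-P\eta}\int e^{-iPX}j^\eta(X)\,dX .\label{shift}
\end{equation}

The resonance itself is defined by the rotation $(X,r)\to e^{i\theta}(X,r)$, and we take $0\le\theta\le\pi/12$. Under it $\Eff$ remains a simple isolated eigenvalue of $H_0$ \cite{BC}. In $R$, $D$ and $m$ the length $a$ is replaced by $b=ae^{-i\theta}$, and in $G$ the momentum $P$ is replaced by $e^{i\theta}P$. The rotated potential and its derivatives are bounded by $C/(1+x^2)$. Hence the estimates (\ref{apriori}) hold again, also for complex $a$, provided that
\begin{equation}
\re b\ge|b|/3,\qquad \im(e^{i\theta}P)>0.\label{adm}
\end{equation}
Where these conditions hold, $\lambda$ is analytic in $E$, $a$ and $\theta$. It does not depend on $\theta$, because an imaginary change of $\theta$ is a real dilation.

Under the conditions (\ref{adm}) $f$ is square integrable, so a zero of $\lambda$ is an eigenvalue of the rotated $H_a$. Conversely an eigenfunction $\psi$ gives $(A\psi,\int m\psi\,dr)$, which by uniqueness is a multiple of the solution of Eq.~(\ref{sys}), and then $\lambda=0$. For $a>0$ and $\theta=\pi/12$ the conditions hold on the whole disc. Thus $\lambda$ continues analytically from $\im E>0$ to the disc. By Rouch\'e's theorem it has exactly one zero, the resonance $\En(a)=\Eff+O(a^{1/2})$. Cauchy's estimate gives $\lambda'=-1+O(a^{1/2})$ near $\Eff$, and therefore
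\begin{equation}
\lambda(\re\En)=-\tfrac i2\,\Gamma\,[1+O(a^{1/2})].\label{lam}
\end{equation}

\subsection*{Wave function near the pole}

We now take $E$ real and $\eta=z_R-a$, so that the pole lies at a distance $a$ from the origin of the plane of $y=(X,r)$. The sign $\lesssim$ denotes an inequality that holds up to a factor $C_\epsilon a^{-\epsilon}$ for every $\epsilon>0$. We show that for all $y$
\begin{equation}
|\phi(y)-\gamma r|\lesssim(|y|+a)^{3/2},\qquad \gamma\to2\sqrt2\,w_* ,\label{local}
\end{equation}
where $\gamma=\partial_r\phi(0)$ and the limit is $a\to0$.

Let $\omega=1+(|X+r|+a)^{-1}+(|X-r|+a)^{-1}$. On any disc $B_t$ of radius $t\le4$, and for $p>1$,
\begin{equation}
\int_{B_t}\omega\le Ct\ln(1+t/a),\quad\|\omega\|_{L^p(B_t)}\le C_p\,a^{1/p-1}.\label{omega}
\end{equation}
The odd continuation of $\phi$ solves $-\Delta\phi=\sigma$ in the plane, with $\sigma$ odd in $r$. Equation (\ref{Ubound}) gives $|W|+a|W_r|\le C\omega$, and Eq.~(\ref{apriori}) gives $|mf|\le Ca$. Hence for $r>0$
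\[
|\sigma|\le C\omega\,\big(|\phi|+|R\phi|+|\Phi|+a\big).
\]
We improve the control of $\phi$ in three steps.

First, $\phi$, $R\phi$ and $\Phi$ are bounded in $\Hs^1$ and thus in every $L^q$ with $2\le q<\infty$. By H\"older's inequality and Eq.~(\ref{omega}), for each $\epsilon$ there is a $p>1$ with $\|\sigma\|_{L^p(B_2)}\le C_\epsilon a^{-\epsilon}$ on all discs $B_2$. On such a disc $\phi$ is the sum of a harmonic function and the logarithmic potential
\[
N(y)=-\frac1{2\pi}\int_{B_2}\ln|y-y'|\,\sigma(y')\,dy' .
\]
H\"older's inequality bounds $N$, and the $L^2$ norm bounds the harmonic part on the concentric disc $B_1$. Thus $|\phi|\lesssim1$ everywhere, and so $|R\phi|\lesssim1$. Since the $u_j$ are bounded, $|\sigma|\lesssim\omega$.

Second, let $t=|y-\tilde y|\le1$. We split the integral for $N(y)-N(\tilde y)$ into dyadic shells around the two points. By Eq.~(\ref{omega}) the region within $2t$ of them contributes $\lesssim t$, and so does each larger shell. Therefore $|N(y)-N(\tilde y)|\lesssim t\ln(2/t)\le Ct^{1/2}$. The harmonic part is Lipschitz with a constant $\lesssim1$. As $\phi$ vanishes at $r=0$, we obtain $|\phi|\lesssim|r|^{1/2}$ and $|R\phi|\lesssim(|r|+a)^{1/2}$. Also $|\Phi|\le C|r|^{1/2}$, because $u_j\in\Hs^1$. Altogether
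\[
|\sigma(y)|\lesssim\omega(y)\,(|y|+a)^{1/2}.
\]

Third, we center $B_2$ at the origin, take $|y|\le1/2$ and put $t=|y|+a$. Up to a constant, the kernel of $N(y)-N(0)-y\cdot\nabla N(0)$ is
\[
\ln|y-y'|-\ln|y'|+y\cdot y'/|y'|^2 .
\]
For $|y'|\ge2t$ it is bounded by $Ct^2/|y'|^2$. A dyadic shell of radius $t'$ then contributes $\lesssim t^2t'^{-1/2}$, and these terms sum to $\lesssim t^{3/2}$. For $|y'|\le2t$ the kernel is bounded by
\[
\Big|\ln\frac{|y-y'|}{3t}\Big|+\Big|\ln\frac{|y'|}{3t}\Big|+\frac{t}{|y'|}.
\]
By Eq.~(\ref{omega}) its integral against $\omega$ is $\lesssim t$, and $|\sigma|\lesssim\omega t^{1/2}$ there. This region again contributes $\lesssim t^{3/2}$. The harmonic part has a Taylor remainder $\lesssim|y|^2$. Since $\phi$ is odd in $r$, its Taylor polynomial is $\gamma r$, and the same estimates give $|\gamma|\lesssim1$. This proves the inequality in Eq.~(\ref{local}) for $|y|\le1/2$. For larger $|y|$ it follows from $|\phi|\lesssim1$ and $|\gamma|\lesssim1$.

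The three steps apply equally to $\Phi$, whose slope at the origin is $\gamma_0=2\sqrt2\,w(-i\eta)$. We subtract the two expansions and take the $L^2$ norm on the disc of radius $t=a^{1/5}$. With Eq.~(\ref{apriori}),
\[
|\gamma-\gamma_0|\,t^2\lesssim a^{1/2}+t^{5/2},
\]
so that $|\gamma-\gamma_0|\lesssim a^{1/10}\to0$.

Finally we examine $w$, which is even. Choose $u_0(0)>0$ and $u_1'(0)>0$, and put $v_0(x)=u_0(ix)$ and $v_1(x)=-iu_1(ix)$ for $0\le x<z_R$. These functions are real and obey $v_j''=2[\varepsilon_j-U(ix)]v_j$. Since $U(ix)\le-V_0<\varepsilon_j$, both are positive for $x>0$. They are also bounded, by the uniform $\Hs^1$ bound on the shifted orbitals. From $w'=2(\varepsilon_0-\varepsilon_1)u_0u_1$ we get
\[
w_*=u_0(0)u_1'(0)+2(\varepsilon_1-\varepsilon_0)\int_0^{z_R}v_0v_1\,dx .
\]
Hence $0<w_*<\infty$, and Eq.~(\ref{local}) is proved.

\subsection*{Molecule formation rate}

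The operator $D$ is a convolution in $r$ with $e^{-|r|/a}/2a$. It leaves $\gamma r$ unchanged and preserves the error bound in Eq.~(\ref{local}). Writing $W_r$ as an integral of $U''$ and using Eq.~(\ref{Ubound}), we have
\[
|W_r|\le\frac{C\,r\,(1+r/a)^3}{(|X|+a)^3}.
\]
Also $|y|+a\le(|X|+a)(1+r/a)$. Consequently
\[
s=\gamma\int_0^\infty r\,\nu\,dr+s_1,\qquad\|s_1\|_{L^1}\lesssim a^2 ,
\]
and the first term has $L^1$ norm $O(a^{3/2})$. Equation (\ref{sys}) now gives $\|f\|_{L^\infty}\le Ca^{5/2}$ and $\|U_mf\|_{L^1}\lesssim a^{5/2}$. Up to an error $\lesssim a^2$ in $L^1$, the source $j^\eta$ therefore equals the first term of $s$. For this term we use
\[
\int e^{-iPX}W_r\,dX=2\pi V_0z_R\,P\sin(Pr)\,e^{-P(z_R-\eta)}.
\]
Since $P=1/a+O(a)$, we have $P(z_R-\eta)\to1$ and
\[
\int_0^\infty r\sin(Pr)\,e^{-r/a}dr=\tfrac12a^2\,[1+o(1)].
\]
Inserting these expressions in Eq.~(\ref{shift}) yields, uniformly for real $E$ in the disc,
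\begin{equation}
\hat\jmath(P)=4\pi V_0z_Rw_*\,a^{3/2}e^{-z_R/a}\,[1+o(1)].\label{amp}
\end{equation}

To relate this amplitude to $\Gamma$ we return to the real contour and take $E=\re\En+i\delta$ with $\delta>0$. By Eq.~(\ref{inter}) the square-integrable function $\psi=R\phi+mf$ solves $(H_a-E)\psi=\lambda R\Phi$. Since $H_a$ is self-adjoint and $m$ is orthogonal to the range of $R$,
\[
\im\big[\lambda\,\langle R\phi,R\Phi\rangle\big]=-\delta\,\big(\|R\phi\|^2+\|f\|^2\big).
\]
We let $\delta\to0$ at fixed $a$. By dominated convergence in the iteration of Eq.~(\ref{sys}), $\phi$ converges in $\Hs^1$ and $j$ in $L^1$. Plancherel's theorem then gives
\[
\delta\|f\|^2=\int\frac{dk}{2\pi}\frac{16\,\delta\,|\hat\jmath(k)|^2}{|k^2-P^2|^2}\to\frac{|\hat\jmath(P)|^2+|\hat\jmath(-P)|^2}{P}.
\]
The two terms are equal because $\Phi$ and $W$ are even in $X$. As $a\to0$ we have $\langle R\phi,R\Phi\rangle\to1$, so Eq.~(\ref{lam}) gives
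\[
\Gamma=\frac4P\,|\hat\jmath(P)|^2\,[1+o(1)].
\]
Together with Eq.~(\ref{amp}) this is Eq.~(\ref{rate}).

\subsection*{Large orders and Borel sum}

We use a dispersion relation, as was done for the anharmonic oscillator \cite{BW}. This requires the analyticity of $\En$ in a cut disc.

Fix a real $E_*$ below the spectrum at $g=0$. Let $\Pi$ be the bounded operator that maps boundary values at $r=0$ to the decaying solution of the Schr\"odinger equation at energy $E_*$. The Dirichlet-to-Neumann operator $\Lambda=-\partial_r\Pi|_{r=0}$ is self-adjoint and nonnegative. Krein's formula \cite{Behrndt} states that
\[
(H_a-E_*)^{-1}-(H_0-E_*)^{-1}=4\,\Pi\,(g+\Lambda)^{-1}\Pi^\dagger .
\]
For $|\arg g|\le7\pi/8$ the right side is analytic in $g$ and of norm $O(1/|g|)$. In this sector and for large $|g|$, the operator $H_a$ thus has a unique eigenvalue near $\Eff$. It is analytic in $g$ and tends to $\Eff$.

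For $0\le\arg(1/a)\le\pi/4$ the conditions (\ref{adm}) hold with $\theta=\pi/12$. The zero of $\lambda$ is then analytic in $a$ and also tends to $\Eff$. For $\pi/8\le\arg(1/a)\le\pi/4$ they hold for all $0\le\theta\le\pi/12$, so there this zero coincides with the eigenvalue just found. Complex conjugation covers the remaining sector. Hence $\En(a)$ is analytic and bounded on a disc $|a|\le a_1$ cut along $[0,a_1]$. It is continuous up to the cut, where $\im\En(a\mp i0)=\mp\Gamma(a)/2$. Cauchy's formula gives
\begin{equation}
\En(a)=\En_{\rm reg}(a)+\frac1{2\pi}\int_0^{a_1}\frac{\Gamma(a')}{a'-a}\,da' ,\label{disp}
\end{equation}
where $\En_{\rm reg}$, the contribution of the circle, is analytic for $|a|<a_1$.

By Eq.~(\ref{rate}), $\Gamma$ vanishes faster than any power at $a'=0$. Expanding the denominator therefore gives an asymptotic series as $a\to0$ outside any sector around the cut. With $\kappa=1/a'$ its coefficients are
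\[
c_n=\frac1{2\pi}\int_{1/a_1}^\infty\Gamma(1/\kappa)\,\kappa^{n-1}d\kappa+O(a_1^{-n}).
\]
For large $n$ the integral is concentrated near $\kappa=n/2z_R$, where Eq.~(\ref{rate}) applies. This gives Eq.~(\ref{large}).

For $a=-1/g$ the integral term in Eq.~(\ref{disp}) equals a constant minus $\frac1{2\pi}\int\Gamma(1/\kappa)\,d\kappa/(g+\kappa)$. Consequently
\[
B(s)=B_{\rm reg}(s)-\frac1{2\pi}\int_{1/a_1}^\infty\Gamma(1/\kappa)\,e^{-\kappa s}\,d\kappa ,
\]
where $B_{\rm reg}$, the Borel transform of $\En_{\rm reg}$, is entire and of exponential type at most $1/a_1$. The integral is analytic for $\re s>-2z_R$ and bounded for $s\ge0$. For $g>1/a_1$ we may multiply by $e^{-gs}$ and exchange the order of integration. This reproduces Eq.~(\ref{disp}) and proves Eq.~(\ref{borel}).

\end{document}
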